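\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bbr}{\mathbb R}
\newcommand{\calr}{\mathcal R}
\newcommand{\calp}{\mathcal P}
\newcommand{\calt}{\mathcal T}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the sharp $L^2$ bound for maximal averages along a one-variable vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bateman showed that the maximal operator over rectangles of a fixed width, on which a one-variable vector field has density $\delta$, has $L^2$ norm $O((\log \frac1\delta)^{3/2})$. We give a short proof that yields the optimal bound $O(\log\frac1\delta)$. It relies only on the Hardy--Littlewood maximal theorem on the line and its weighted form due to Fefferman and Stein.
\end{abstract}

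\section{Introduction}

This note gives a new proof of the main theorem of Bateman \cite{B2}, an $L^2$ estimate for averages over rectangles that follow a planar vector field depending on one variable. Besides being shorter, the proof lowers the power of the logarithm in that estimate from $\frac32$ to $1$, which is best possible. We first describe the operator.

\subsection{The maximal operator}

Given a collection $\calr$ of rectangles or parallelograms, put
\[
M_{\calr}f(z)=\sup_{z\in R\in\calr}\frac1{|R|}\int_R|f|,
\]
with the value $0$ at points lying in no member of $\calr$. Fix a measurable slope field $v\colon\bbr^2\to[0,1]$, a width $w>0$ and a density $0<\delta\le1$. For an open rectangle $R$ of width $w$ and length $L\ge w$, let $\theta(R)$ be the interval of length $w/L$ whose midpoint is the slope of the long side of $R$, and let $V(R)=R\cap v^{-1}(\theta(R))$. We write $\calr_\delta$ for the collection of all such rectangles with $|V(R)|\ge\delta|R|$.

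\begin{thm}\label{main}
There is an absolute constant $C$ such that, if $v(x,y)=v(x)$ is independent of $y$, then
\[
\|M_{\calr_\delta}f\|_2\le C\log\Big(\frac2\delta\Big)\|f\|_2\qquad\text{for all } f\in L^2(\bbr^2).
\]
\end{thm}

This contains \cite[Theorem 1]{B2}, where the factor is $(\log\frac1\delta)^{3/2}$ and $\delta$ is understood to stay away from $1$. Operators of this kind were introduced by Lacey and Li \cite{LL} to study Hilbert transforms along vector fields; see \cite{DP} for a recent survey. For one-variable fields, $L^p$ bounds of order $1/\delta$ for all $p>1$ were proved in \cite{B1}. Like \cite{B1} and \cite{B2}, we treat only rectangles of one width.

The proof in \cite{B2} uses a stopping time to split the operator into generations. Each generation is split into $O(1/\delta)$ families, and is estimated by reworking Katz's iterative proof \cite{K} of the bound for $N$ directions and interpolating. The generations are then summed with the Cotlar--Stein lemma, which costs half a logarithm. Katz's iteration was developed further in \cite{ADHPR}. There is a shorter proof of his $L^2$ bound by bisection \cite{ASV}, but it starts from one fixed set of directions, whereas here the directions change from one interval to the next. We use none of these results. Instead we sort the rectangles, in a single pass, into families of nearly parallel ones, control each family by the vertical maximal function, and add up the families with an inequality on the line.

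Several of our ingredients are borrowed. The dyadic model, and the idea of selecting slopes from long intervals to short ones so that the sets where $v$ agrees with them do not overlap, come from \cite{B1,B2}. We add a doubling condition of the kind used to select principal intervals in weighted theory. Expanding the square of the adjoint over pairs ordered by length is as in \cite{K,B2}. Comparing the overlap of two rectangles with an average in a fixed direction goes back to the covering arguments of \cite{CF,S}, and appears in $TT^*$ form in \cite{BO}. Lemma \ref{line} is a variant of the duality argument for the vector-valued maximal theorem in \cite{FS}. As far as we know, what is new is the partition in Lemma \ref{partition}, which depends on the function being estimated, and its combination with Lemma \ref{line}.

The standard radial example (see \cite[Section 2]{DP}) shows that Theorem \ref{main} is sharp. Take $w=1$, $v(x)=x-\lfloor x\rfloor$ and $N=1/(8\delta)\ge16$. A rectangle $R$ with slope in $[0,1]$ and length $L\ge4$ has vertical sections of length at least $1$ above $L/4$ or more disjoint unit intervals. On each of them $v\in\theta(R)$ on a set of measure at least $1/(2L)$. So $|V(R)|\ge\frac18$, and $R\in\calr_\delta$ if $L\le N$. Let $f(z)=|z|^{-1}\one_{\{1\le|z|\le N\}}$. If $2\le|z|\le N/2$ and $0\le\arg z\le\pi/4$, the rectangle with axis $[0,2z]$ gives $M_{\calr_\delta}f(z)\ge(2|z|)^{-1}\log(|z|/2)$. Thus $\|M_{\calr_\delta}f\|_2^2\ge\frac{\pi}{48}\log^3(N/4)$, while $\|f\|_2^2=2\pi\log N$.

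\section{Outline of proof}\label{outline}

Fix $f\ge0$ in $L^2$. Each set $\{M_{\calr_\delta}f>\lambda\}$ is a countable union of rectangles on which $f$ has average greater than $\lambda$. By monotone convergence, we may therefore replace $\calr_\delta$ by a finite subcollection. After dilating the plane we may also assume that $w=\frac15$.

As in \cite{B1}, we pass to parallelograms over dyadic intervals. Consider the two grids
\[
\big\{2^{-k}\big([0,1)+m+(-1)^kt\big)\colon k,m\in\mathbb Z\big\},\qquad t=0,\tfrac13 .
\]
In each grid, two intervals are either nested or disjoint. Every bounded interval $K$ lies in an interval $I$ from one of the grids with $|I|\le6|K|$. Indeed, if $3|K|<2^{-k}\le6|K|$, then $K$ contains at most one endpoint from the two grids at scale $2^{-k}$.

Let $R\in\calr_\delta$ have length $L$, and let its long axis be the graph of an affine function $\ell$ with slope $s$. Since $\theta(R)$ meets $[0,1]$, we have $|s|\le\frac32$, so the vertical sections of $R$ have length at most $2w$. The horizontal projection of $R$ has length at most $\sqrt2L$, so it lies in a grid interval $I$ with $|I|\le9L$. Put
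\[
P=\{(x,y)\colon x\in I,\ |y-\ell(x)|\le1\},\qquad
G_P=\{x\in I\colon |v(x)-s|\le 1/|I|\},
\]
and write $I_P,\ell_P,s_P$ for $I,\ell,s$. Then $R\subseteq P$ and $|P|\le90|R|$. Since $w/(2L)\le1/|I|$, the set $V(R)$ projects into $G_P$. Hence $\delta Lw\le|V(R)|\le2w|G_P|$, and so
\begin{equation}\label{density}
|G_P|\ge\frac{\delta}{18}|I_P|.
\end{equation}
It is thus enough to bound $M_\calp f$, where $\calp$ is a finite collection of such parallelograms, all satisfying \eqref{density}, whose intervals belong to a single grid.

Choose pairwise disjoint measurable sets $E_P\subseteq P$ with $M_\calp f=\sum_P\one_{E_P}|P|^{-1}\int_Pf$. For $g\ge0$ in $L^2(\bbr^2)$ we have $\int g\,M_\calp f=\int fh$, where
\[
h=\sum_{P\in\calp}a_P\one_P,\qquad a_P=\frac1{|P|}\int_{E_P}g .
\]
By duality, Theorem \ref{main} follows from the estimate
\begin{equation}\label{goal}
\|h\|_2\le C\log\Big(\frac2\delta\Big)\|g\|_2 .
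\end{equation}

\subsection{Agenda}
Section \ref{ingredients} states three lemmas and deduces \eqref{goal} from them. They are proved, independently of one another, in Sections \ref{partitionproof}, \ref{overlapproof} and \ref{lineproof}.

\subsection{Notation}
The relation $A\lesssim B$ means that $A\le CB$ for an absolute constant $C$. The uncentered Hardy--Littlewood maximal operator on $\bbr$ is denoted by $M$, and $M_2$ is the same operator acting in the vertical variable of $\bbr^2$. For a function $F$ on the plane, $\|F(x,\cdot)\|_2$ is its $L^2$ norm on the vertical line above $x$. For $\calt\subseteq\calp$ we put $h_\calt=\sum_{P\in\calt}a_P\one_P$.

\section{The main ingredients}\label{ingredients}

\subsection{Statements}

\begin{defn}
A collection $\calt\subseteq\calp$ is a \emph{tree} if there is a slope $\sigma$ such that $|s_P-\sigma|\le2/|I_P|$ for all $P\in\calt$.
\end{defn}

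The first lemma is the only one that involves the vector field. It says that, in an averaged sense, $1/\delta$ trees are enough.

\begin{lemma}\label{partition}
There is a partition of $\calp$ into trees such that, for every $\gamma\ge0$ in $L^2(\bbr)$,
\[
\sum_\calt\int_\bbr\gamma(x)\,\|h_\calt(x,\cdot)\|_2\,dx\lesssim\frac1\delta\,\|\gamma\|_2\|h\|_2 .
\]
\end{lemma}

The second says that a short parallelogram sees the longer members of a tree as a vertical segment would.

\begin{lemma}\label{overlap}
If $\calt$ is a tree, $S\in\calp$ and $z\in S$, then
\[
\sum_{P\in\calt\colon I_P\supseteq I_S}a_P\frac{|P\cap S|}{|S|}\le12\,M_2h_\calt(z).
\]
\end{lemma}

The third lets us move $M$ from one function to another. Its main term is linear in $\psi$, so it can be summed over any number of trees.

\begin{lemma}\label{line}
If $\phi,\psi\ge0$ belong to $L^2(\bbr)$ and $p\ge4$, then
\[
\int\phi\,M\psi\lesssim p\int\psi\,M\phi+p\,2^{-p}\|\phi\|_2\|\psi\|_2 .
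\]
\end{lemma}

\subsection{Proof of estimate \eqref{goal}}

Partition $\calp$ as in Lemma \ref{partition}. If two parallelograms meet, then their intervals are nested. Using this, Lemma \ref{overlap} at the points of $E_S$, and the disjointness of the sets $E_S$, we get
\[
\|h\|_2^2\le2\sum_{S\in\calp}\Big(\int_{E_S}g\Big)\sum_{P\in\calp\colon I_P\supseteq I_S}a_P\frac{|P\cap S|}{|S|}
\le24\sum_\calt\int_{\bbr^2}g\,M_2h_\calt .
\]
Apply Lemma \ref{line} on each vertical line, with $\phi=g(x,\cdot)$ and $\psi=h_\calt(x,\cdot)$. Since $\sum_\calt h_\calt=h$, this gives
\[
\|h\|_2^2\lesssim p\int_{\bbr^2}h\,M_2g+p\,2^{-p}\sum_\calt\int_\bbr\|g(x,\cdot)\|_2\,\|h_\calt(x,\cdot)\|_2\,dx .
\]
By the $L^2$ boundedness of $M_2$ and Lemma \ref{partition}, the right side is
\[
\lesssim p\,\big(1+2^{-p}\delta^{-1}\big)\|g\|_2\|h\|_2 .
\]
Take $p=4+\log_2\frac1\delta$. Since $\calp$ is finite, $\|h\|_2<\infty$, and \eqref{goal} follows. \qed

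\section{Proof of Lemma \ref{partition}}\label{partitionproof}

Let
\[
H(x)=\|h(x,\cdot)\|_2,\qquad r(P)=\inf_{x\in I_P}H(x).
\]
Go through the members of $\calp$ in order of nonincreasing $|I_P|$, declaring some of them to be \emph{tops}. On reaching $P$, look for an earlier top $Q$ with
\begin{equation}\label{rule}
G_P\cap G_Q\ne\emptyset\qquad\text{and}\qquad r(P)\le2r(Q).
\end{equation}
If there is one, attach $P$ to one such $Q$. If not, declare $P$ a top and attach it to itself. Let $\calt_Q$ consist of the parallelograms attached to the top $Q$. These collections partition $\calp$. For $P\in\calt_Q$, the first condition in \eqref{rule} gives $I_P\subseteq I_Q$ and
\[
|s_P-s_Q|\le\frac1{|I_P|}+\frac1{|I_Q|}\le\frac2{|I_P|}.
\]
So $\calt_Q$ is a tree with slope $\sigma=s_Q$. We claim that, for every $x$ and every top $Q$,
\begin{align}
\sum_{Q'\text{ top}}r(Q')\one_{G_{Q'}}(x)&\le2H(x),\label{packing}\\
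\|h_{\calt_Q}(x,\cdot)\|_2&\le6\,r(Q)\one_{I_Q}(x).\label{slide}
\end{align}

To see \eqref{packing}, list the tops $Q'$ with $x\in G_{Q'}$ in order of selection. Any two of them satisfy the first condition in \eqref{rule}, so the second must fail. Hence $r$ more than doubles at each step of the list. All its values are at most $H(x)$, so their sum is at most $2H(x)$.

For \eqref{slide} we may assume $x\in I_Q$, as otherwise both sides vanish. Among the members of $\calt_Q$ whose interval contains $x$, let $P_0$ have the shortest interval. Fix $x'\in I_{P_0}$. If $(x,y)\in P\in\calt_Q$, then $x'\in I_P$, and $y'=y+s_Q(x'-x)$ satisfies
\[
|y'-\ell_P(x')|\le|y-\ell_P(x)|+|s_Q-s_P|\,|I_P|\le3 .
\]
So $P$ contains one of the three points $(x',y'+2j)$, $j=-1,0,1$. Therefore
\[
h_{\calt_Q}(x,y)\le\sum_{j=-1}^1h\big(x',\,y+s_Q(x'-x)+2j\big).
\]
Taking $L^2$ norms in $y$ and then the infimum over $x'$, we obtain $\|h_{\calt_Q}(x,\cdot)\|_2\le3r(P_0)\le6r(Q)$, as claimed.

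Finally, \eqref{density} gives $\int_{I_Q}\gamma\le\frac{18}\delta\int_{G_Q}M\gamma$. Using \eqref{slide} and then \eqref{packing},
\[
\sum_{Q\text{ top}}\int\gamma(x)\,\|h_{\calt_Q}(x,\cdot)\|_2\,dx
\lesssim\frac1\delta\sum_{Q\text{ top}}r(Q)\int_{G_Q}M\gamma
\le\frac2\delta\int H\,M\gamma .
\]
Since $\|H\|_2=\|h\|_2$ and $\|M\gamma\|_2\lesssim\|\gamma\|_2$, the lemma follows. \qed

\section{Proof of Lemma \ref{overlap}}\label{overlapproof}

Write $z=(x,y)$, let $\sigma$ be a slope for $\calt$, and put $\rho=6+|s_S-\sigma|\,|I_S|$. Since $\rho$ does not depend on $P$, it suffices to show that
\begin{equation}\label{single}
\frac{|P\cap S|}{|S|}\le12\cdot\frac1{2\rho}\int_{y-\rho}^{y+\rho}\one_P(x,u)\,du
\end{equation}
for each $P\in\calt$ with $I_P\supseteq I_S$; we can then multiply by $a_P$ and sum.

We may assume that $P$ meets $S$. Let $d=|s_P-s_S|\,|I_S|$. As $|s_P-\sigma|\,|I_S|\le2$, we have
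\[
d+4\le\rho\le d+8 .
\]
On the horizontal projection of $P\cap S$ we have $|\ell_P-\ell_S|\le2$. This has two consequences. First, the projection has length at most $4|I_S|/d$, so
\[
\frac{|P\cap S|}{|S|}\le\min\Big(1,\frac4d\Big)\le\frac{12}{d+8}\le\frac{12}\rho .
\]
Second, $|\ell_P(x)-\ell_S(x)|\le d+2$. The section of $P$ above $x$, which has length $2$, therefore lies within distance $d+4\le\rho$ of $y$. So the right side of \eqref{single} equals $12/\rho$, and \eqref{single} holds. \qed

\section{Proof of Lemma \ref{line}}\label{lineproof}

The Fefferman--Stein inequality \cite{FS} states that, for measurable $\psi,u\ge0$ on $\bbr$ and $\lambda>0$,
\[
\int_{\{M\psi>\lambda\}}u\lesssim\frac1\lambda\int\psi\,Mu .
\]
Let $q=p/(p-1)$, so that $1<q\le\frac43$. The set $\{M\psi>\lambda\}$ is contained in $\{M(\psi\one_{\{\psi>\lambda/2\}})>\lambda/2\}$. Applying the inequality to the latter set and integrating against $q\lambda^{q-1}\,d\lambda$ gives the usual strong form
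\begin{equation}\label{fs}
\int(M\psi)^q\,u\lesssim\frac q{q-1}\int\psi^q\,Mu=p\int\psi^q\,Mu .
\end{equation}

By homogeneity we may assume $\|\phi\|_2=\|\psi\|_2=1$. Put $X=\int\psi\,M\phi$. We apply H\"older's inequality, then \eqref{fs} with $u=\phi^{2-q}$ (for which $Mu\le(M\phi)^{2-q}$ by Jensen's inequality), and then H\"older's inequality again:
\[
\Big(\int\phi\,M\psi\Big)^q\le\int(M\psi)^q\phi^{2-q}
\lesssim p\int(\psi\,M\phi)^{2-q}(\psi^2)^{q-1}\le p\,X^{2-q}.
\]
Since $(2-q)/q=1-2/p$ and $(X+2^{-p})^{-2/p}\le4$, we conclude that
\[
\int\phi\,M\psi\lesssim p\,(X+2^{-p})^{1-2/p}\le4p\,(X+2^{-p}).
\]
This proves Lemma \ref{line} and completes the proof of Theorem \ref{main}. \qed

\end{document}
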